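\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\ssp}{\mathfrak{sp}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title{Torsion on abelian varieties of type $\GSp$:\\ a short proof of the theorem of Hindry and Ratazzi}
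\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\hrulefill

\medskip

\noindent\textbf{Abstract:}
Hindry and Ratazzi determined the exponent $\gamma(A)$ governing the growth of $|A(L)_{\tors}|$ with $D=[L:K]$, when $A/K$ is a product of abelian varieties of type $\GSp$ satisfying the Mumford--Tate conjecture. We give a short proof of their formula. The measuring argument of Chermak and Delgado shows that the worst finite subgroup of $A$ can be taken stable under the symplectic groups, so that only full torsion subgroups of the factors have to be examined. The proof also gives the exact maximal order of $|A(L)_{\tors}|$, which is $(D\log\log D)^{\gamma(A)}$.

\medskip

\noindent\hrulefill

\section{Introduction}

Fix a number field $K\subset\C$ and a polarized abelian variety $A/K$ of dimension $g\geq1$. The Mumford--Tate group $\MT(A)$ and the Galois group $\Gal(\Kb/K)$ act by symplectic similitudes, the first on $H_1(A(\C),\Q)$ and the second on the Tate modules. As in \cite{HR12}, $A$ is \emph{of type $\GSp$} if $\MT(A)=\GSp_{2g}$. We say that $A$ \emph{has open image} if, for every prime $\ell$, the image of its $\ell$-adic representation is open in $\GSp_{2g}(\Q_\ell)$. For a variety of type $\GSp$ this is the Mumford--Tate conjecture. Conversely, open image forces type $\GSp$, since $\MT(A)(\Q_\ell)$ contains an open subgroup of the Galois image \cite[Proposition 6.2]{De}. Isogenies are always taken over $\Kb$.

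\medskip

\noindent\textbf{Definition.} The \emph{torsion exponent} $\gamma(A)$ is the infimum of the $x>0$ for which $|A(L)_{\tors}|/[L:K]^x$ stays bounded as $L$ runs over the finite extensions of $K$.

\medskip

\noindent\textbf{Convention.} A finite extension of $K$, or an isogeny, changes degrees and orders of torsion groups by bounded factors, and preserves the two properties above. So in studying a variety isogenous to $A_1^{n_1}\times\dots\times A_r^{n_r}$, with $n_i\geq1$, we may and do assume that it equals this product and that the $A_i$ are principally polarized over $K$. Constants implied by $\ll$ and $\gg$ depend only on $A/K$.

\medskip

\noindent\textbf{Notation.} Put $g_i=\dim A_i$, $d_i=2g_i^2+g_i=\dim\Sp_{2g_i}$, and
\begin{equation}\label{alpha}
\alpha=\max_{\emptyset\neq I\subset\{1,\dots,r\}}\frac{2\sum_{i\in I}n_ig_i}{1+\sum_{i\in I}d_i}.
\end{equation}
Writing $\lambda$ for the multiplier of a similitude, let
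\[
G=\Big\{(x_1,\dots,x_r)\in\prod_i\GSp_{2g_i}(\Zh)\ \Big|\ \lambda(x_1)=\dots=\lambda(x_r)\Big\}.
\]
The common multiplier $\lambda:G\to\Zh^\times$ is onto. Its kernel is $S=\prod_\ell S_\ell$, where $S_\ell=\prod_i\Sp_{2g_i}(\Z_\ell)$. The group $G$ acts on $W=\bigoplus_iW_i^{n_i}$, where $W_i=(\Q/\Z)^{2g_i}$. Symplectic bases of the Tate modules identify $A(\Kb)_{\tors}$ with $W$. Galois then acts through a homomorphism $\rho:\Gal(\Kb/K)\to G$, and $\lambda\circ\rho$ is the cyclotomic character. The component of $\rho$ in $\GSp_{2g_i}(\Z_\ell)$ is denoted $\rho_{\ell,i}$.

\medskip

Masser \cite{Ma} proved that $\gamma(A)\leq\dim A$ for every $A$. The exact value was found by Ratazzi \cite{Ra} in the CM case, and by Hindry and Ratazzi for products of elliptic curves \cite{HR10} and of varieties of type $\GSp$ \cite{HR12}; further cases are in \cite{HR16,CF}. They conjectured that, for simple and pairwise non-isogenous $A_i$, one always has
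\begin{equation}\label{conj}
\gamma(A)=\max_{\emptyset\neq I\subset\{1,\dots,r\}}\frac{2\sum_{i\in I}n_i\dim A_i}{\dim\MT(\prod_{i\in I}A_i)}.
\end{equation}
Le Fourn, Lombardo and Zywina \cite{LLZ} have since deduced (\ref{conj}) from the Mumford--Tate conjecture for $A$. Our aim is a simpler proof of the main theorem of \cite{HR12}. We start from the same information on a single factor as that paper does.

\begin{theo}[Serre, Pink, Hall]\label{SPH}
Let $B/K$ be a principally polarized abelian variety of dimension $g$.
\begin{enumerate}
\item If $B$ has open image, its $\ell$-adic image is $\GSp_{2g}(\Z_\ell)$ for all large $\ell$.
\item Suppose that $\End_{\Kb}B=\Z$. Then $B$ has open image in each of the following cases: \textup{(a)} there is no odd $k\geq3$ such that $2g$ is a $k$-th power or equals $\binom{2k}{k}$; \textup{(b)} some fibre of the N\'eron model of $B$ is semistable of toric dimension one.
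\end{enumerate}
\end{theo}

\noindent Point 1 is \cite[Th\'eor\`eme 3]{SeV}. For point 2, which is needed only for Corollary \ref{uncond}, see \cite{SeV,Pi,Ha}. The passage to a product is the following statement. It is essentially \cite[Th\'eor\`eme 1.4]{HR12}, and its adelic form appears in \cite{MW}. We prove it in full.

\begin{theo}\label{image}
Let $A_1,\dots,A_r$ be pairwise non-isogenous abelian varieties over $K$, of type $\GSp$ and with open image. Then:
\begin{enumerate}
\item $\dim\MT(\prod_{i\in I}A_i)=1+\sum_{i\in I}d_i$ for every non-empty $I\subset\{1,\dots,r\}$;
\item the image of $\rho$ has finite index in $G$.
\end{enumerate}
\end{theo}

\noindent The first assertion of the next theorem is the main result of Hindry and Ratazzi \cite[Th\'eor\`eme 1.6]{HR12}. The second sharpens it; for one elliptic curve it is due to Breuer \cite{Br}.

\begin{theo}\label{main}
Let $A_1,\dots,A_r$ be as in Theorem \ref{image}, and let $A/K$ be isogenous to $A_1^{n_1}\times\dots\times A_r^{n_r}$. Then \textup{(\ref{conj})} holds, and
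\[
\gamma(A)=\alpha=\max_{\emptyset\neq I\subset\{1,\dots,r\}}\frac{2\sum_{i\in I}n_ig_i}{1+\sum_{i\in I}(2g_i^2+g_i)}.
\]
More precisely, every extension $L/K$ of finite degree $D$ satisfies
\[
|A(L)_{\tors}|\ll\big(D\log\log(3D)\big)^{\alpha},
\]
and the reverse estimate holds along a sequence of extensions of unbounded degree.
\end{theo}

\noindent For $r=n_1=1$ this gives $\gamma(A)=2g/(2g^2+g+1)$, which is \cite[Th\'eor\`eme 1.2]{HR12}. The unconditional results of that paper follow at once.

\begin{cor}\label{uncond}
The conclusions of Theorem \ref{main} hold whenever the $A_i$ are pairwise non-isogenous, $\End_{\Kb}A_i=\Z$ for all $i$, and each $A_i$ satisfies \textup{(a)} or \textup{(b)} of Theorem \ref{SPH}.
\end{cor}

The heart of the matter is to bound $[K(H):K]$ from below for a finite subgroup $H$ of $A$. Both earlier proofs estimate this degree for an arbitrary $H$. In \cite{HR12} this is done by lifting isotropic subgroups to the Tate module, determining the cyclotomic part of $K(H)$, counting points on chains of stabilizers, and optimizing over all shapes of $H$. In \cite{LLZ}, which covers a much larger class of varieties, one first shows that the ratio of the dimension of a subspace to the codimension of its pointwise stabilizer is largest on a subrepresentation (\S3). Dimensions must then be converted into indices, uniformly in $\ell$ (\S\S4--5).

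We share with \cite{LLZ} the principle that the extremal object is invariant, but we apply it to the indices themselves. The subgroups of $A[N]$ that maximize $|H|/[K(H):K]^\alpha$ are closed under sums, so the largest of them is Galois stable. This is the measuring argument of Chermak and Delgado \cite{CD}, well known in finite group theory. Run with $G$ in place of the Galois group, it leaves only the subgroups $\prod_iA_i[N_i]^{n_i}$, and for these the required inequality comes straight from (\ref{alpha}). No other stabilizer is computed, and all primes are counted together. This use of \cite{CD} is the new step.

The proof of Theorem \ref{image} is an economical arrangement of known ideas. It follows the method of Serre \cite[\S6]{Se72} and Ribet \cite[\S3]{Ri}, as \cite{HR12} does, but it separates two factors modulo all large primes by a single Frobenius trace, as Mayle and Wang \cite{MW} do. Besides Theorem \ref{SPH}, the only deep input is Faltings' isogeny theorem. We do not need Raynaud's description of tame inertia or the isogeny theorem modulo $\ell$, which are used in \cite{HR12}, nor the general reductivity, bounded index and independence theorems used in \cite{LLZ}.

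Section \ref{groups} is pure group theory and contains the main estimate, Proposition \ref{count}. Section \ref{product} proves Theorem \ref{image}, and Section \ref{torsion} combines the two to prove Theorem \ref{main}.

\section{Group lemmas}\label{groups}

\subsection{Counting lemmas}

When a group $G$ acts on an abelian group and $H$ is a finite subgroup of the latter, we write $G(H)$ for the subgroup of $G$ fixing every point of $H$, and $\delta(H)=(G:G(H))$.

\begin{lemma}[after Chermak and Delgado]\label{measure}
Let a group $G$ act by automorphisms on a finite abelian group $M$, and let $\alpha>0$. The function $f(H)=|H|/\delta(H)^\alpha$ on the subgroups of $M$ attains its maximum at a subgroup $H$ which is $G$-stable and equal to the group $M^{G(H)}$ of fixed points of $G(H)$.
\end{lemma}

\begin{proof}
Replacing $G$ by its image in $\Aut M$, we may assume it finite. For subgroups $H,H'$ of $M$ we have $G(H+H')=G(H)\cap G(H')$, while $G(H\cap H')$ contains the product set $G(H)G(H')$. Hence
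\[
|G(H)|\,|G(H')|=|G(H)\cap G(H')|\,|G(H)G(H')|\leq|G(H+H')|\,|G(H\cap H')|.
\]
Since $|H|\,|H'|=|H+H'|\,|H\cap H'|$, it follows that
\[
f(H)f(H')\leq f(H+H')f(H\cap H').
\]
So if $H$ and $H'$ both maximize $f$, then $H+H'$ does too. There is therefore a maximizer $H$ containing all the others. It is $G$-stable because $f(xH)=f(H)$ for $x\in G$. Finally, $M^{G(H)}$ contains $H$ and has the same pointwise stabilizer, so it equals $H$ by maximality of $f(H)$.
\end{proof}

From now on $G$, $S$, $W$ and $\alpha$ are as in the introduction, and $\varphi$ is Euler's function. Recall that $\Sp_{2g}(\Zh)$ maps onto $\Sp_{2g}(\Z/N\Z)$, a group of order $N^{2g^2+g}\prod_{\ell\mid N}\prod_{k=1}^g(1-\ell^{-2k})$. In particular
\begin{equation}\label{order}
\zeta(2)^{-g_i}N^{d_i}\leq|\Sp_{2g_i}(\Z/N\Z)|\leq N^{d_i}.
\end{equation}
Moreover, $\Sp_{2g}(\Zh)$ is transitive on the points of any given order in $(\Q/\Z)^{2g}$, because every primitive vector of $\Z_\ell^{2g}$ is the first vector of a symplectic basis.

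\begin{prop}\label{count}
Put $c=\zeta(2)^{g_1+\dots+g_r}$. For every $N\geq1$ and every subgroup $H$ of $W[N]$,
\[
|H|\leq\Big(c\,\frac{N}{\varphi(N)}\,\delta(H)\Big)^{\alpha}.
\]
\end{prop}

\begin{proof}
It is enough to treat the subgroup $H$ given by Lemma \ref{measure} for $M=W[N]$. Being a group of fixed points, it has the form $\bigoplus_iH_i^{n_i}$, with $H_i=W_i[N]^{G(H)}$. Let $N_i$ be the exponent of $H_i$. As $H_i$ is stable under $\Sp_{2g_i}(\Zh)$, it contains all the points of order $N_i$ in $W_i$. Thus $H_i=W_i[N_i]$.

Let $N_0=\lcm(N_1,\dots,N_r)$, a divisor of $N$. The group $G(H)$ is defined by the congruences $x_i\equiv1\bmod N_i$, and these imply $\lambda\equiv1\bmod N_0$. Using (\ref{order}) and $\varphi(N_0)/N_0\geq\varphi(N)/N$, we get
\begin{align*}
\delta(H)&=\big(\Zh^\times:\lambda(G(H))\big)\,\big(S:S\cap G(H)\big)\\
&\geq\varphi(N_0)\prod_i|\Sp_{2g_i}(\Z/N_i\Z)|\ \geq\ \frac{\varphi(N)}{cN}\,N_0\prod_iN_i^{d_i}.
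\end{align*}
It remains to see that $|H|=\prod_iN_i^{2n_ig_i}$ is at most $(N_0\prod_iN_i^{d_i})^\alpha$. Fix a prime $\ell$, with valuation $v_\ell$. For $1\leq k\leq v_\ell(N_0)$, the set $I_k$ of those $i\in\{1,\dots,r\}$ with $\ell^k\mid N_i$ is non-empty. So (\ref{alpha}) gives $\sum_{i\in I_k}2n_ig_i\leq\alpha(1+\sum_{i\in I_k}d_i)$. Summing over $k$ yields
\[
\sum_i2n_ig_i\,v_\ell(N_i)\leq\alpha\Big(v_\ell(N_0)+\sum_id_i\,v_\ell(N_i)\Big),
\]
as required.
\end{proof}

\subsection{Products of symplectic groups}

This subsection serves only for Theorem \ref{image}. We use three classical facts.
\begin{enumerate}
\item[(S1)] Let $\ell\geq5$. The group $\Sp_{2g}(\F_\ell)$ is perfect and generated by transvections, which have order $\ell$. Its quotient $\PSp_{2g}(\F_\ell)$ by $\{\pm1\}$ is simple and non-abelian, determines the pair $(g,\ell)$, and has no automorphisms other than conjugations by elements of $\GSp_{2g}(\F_\ell)$ \cite[Chapters II and IV]{Di}.
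\item[(S2)] Over a field $k$ of characteristic zero, the Lie algebra $\ssp_{2g}(k)$ is simple, and its automorphisms are conjugations by elements of $\GSp_{2g}(k)$ \cite[Chapter VIII, \S13, no.~3]{Bo}.
\item[(S3)] For $\ell\geq5$, no proper closed subgroup of $\Sp_{2g}(\Z_\ell)$ maps onto $\Sp_{2g}(\F_\ell)$ \cite[Lemme 1]{SeV}. The same then holds with $\PSp_{2g}(\F_\ell)$ as target, since a perfect group has no subgroup of index two.
\end{enumerate}

\noindent The next lemma is a standard form of the Goursat--Ribet argument; compare \cite[\S3]{Ri}.

\begin{lemma}\label{simple}
Let $p_i:X\to Q_i$ be finitely many surjections from a group onto non-abelian simple groups, with pairwise distinct kernels. Then $X\to\prod_iQ_i$ is onto. The same holds for Lie algebras.
\end{lemma}

\begin{proof}
The kernels are distinct maximal normal subgroups, so $\ker p_j$ maps onto $Q_i$ for $j\neq i$. If two normal subgroups $Y,Y'$ map onto $Q_i=[Q_i,Q_i]$, so does $Y\cap Y'\supset[Y,Y']$. Hence $\bigcap_{j\neq i}\ker p_j$ maps onto $Q_i$ for every $i$. For Lie algebras, read ``ideal'' for ``normal subgroup''.
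\end{proof}

\begin{cor}\label{lie}
Let $k$ be a field of characteristic zero, and let $\g$ be a Lie subalgebra of $k\oplus\bigoplus_i\ssp_{2g_i}(k)$ which maps onto each $\ssp_{2g_i}(k)$. Let $(t,u_1,\dots,u_r)\in\g$ act on $V_i=k^{2g_i}$ by $t+u_i$. If the $\g$-modules $V_i$ are pairwise non-isomorphic, then $[\g,\g]=\bigoplus_i\ssp_{2g_i}(k)$.
\end{cor}

\begin{proof}
Suppose that the projections of indices $i\neq j$ have the same kernel. Then $u_i\mapsto u_j$ is a well-defined isomorphism, so $g_i=g_j$ and, by (S2), $u_j=hu_ih^{-1}$ for a fixed matrix $h$. This $h$ is an isomorphism of $\g$-modules $V_i\to V_j$, a contradiction. By Lemma \ref{simple}, $\g$ maps onto $\bigoplus_i\ssp_{2g_i}(k)$. Now take brackets.
\end{proof}

\begin{cor}\label{lift}
Let $X$ be a closed subgroup of a possibly infinite product $\prod_aP_a$, where $P_a=\Sp_{2g_a}(\Z_{\ell_a})$ and $\ell_a\geq5$. If the maps $X\to Q_a=\PSp_{2g_a}(\F_{\ell_a})$ are onto and have pairwise distinct kernels, then $X=\prod_aP_a$.
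\end{cor}

\begin{proof}
As $X$ is closed, we may assume the product finite. Then $X$ maps onto $\prod_aQ_a$ by Lemma \ref{simple}. We replace the $Q_a$ by the $P_a$ one at a time. If $X$ maps onto $Y\times Q_a$, where $Y$ is the product of the other factors, then $\ker(X\to Y)$ maps onto $Q_a$, hence onto $P_a$ by (S3). So $X$ maps onto $Y\times P_a$.
\end{proof}

\section{Mumford--Tate and Galois groups for a product of varieties of type $\GSp$}\label{product}

We prove Theorem \ref{image}. A semisimple representation in characteristic zero is determined by its trace, so the semisimplicity and isogeny theorems of \cite{Fa} can be stated together as follows.

\begin{prop}[Faltings]\label{faltings}
If the $\ell$-adic representations of two abelian varieties over $K$ have the same trace on an open subgroup of $\Gal(\Kb/K)$, for one prime $\ell$, then the varieties are isogenous.
\end{prop}

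\subsection{Point 1 of Theorem \ref{image}}

Let $V_i=H_1(A_i(\C),\Q)$. The connected group $\MT(\prod_{i\in I}A_i)$ contains the homotheties, acts on the $V_i$ by similitudes with a common multiplier, and maps onto each $\MT(A_i)=\GSp_{2g_i}$. So its Lie algebra $\g$ lies in $\Q\oplus\bigoplus_{i\in I}\ssp_{2g_i}(\Q)$, contains the summand $\Q$, and maps onto each of the other summands. An isomorphism of $\g$-modules $V_i\to V_j$ is an isomorphism of rational Hodge structures; a multiple of it comes from an isogeny, so $i=j$. By Corollary \ref{lie}, $\g$ is the whole direct sum, which has dimension $1+\sum_{i\in I}d_i$. \qed

\subsection{Point 2 of Theorem \ref{image}}

Let $\Gamma$ be the image of $\rho$, and let $\Delta\subset S$ be the closure of its commutator subgroup. Write $\Gamma_\ell$ and $\Delta_\ell$ for their $\ell$-adic projections. The image $\lambda(\Gamma)$ of the cyclotomic character has finite index in $\Zh^\times$, so it suffices to show that $\Delta$ has finite index in $S$.

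\medskip

\noindent\emph{Step 1: $\Delta_\ell$ is open in $S_\ell$ for every $\ell$.}
The Lie algebra $\g$ of $\Gamma_\ell$ lies in $\Q_\ell\oplus\bigoplus_i\ssp_{2g_i}(\Q_\ell)$, and it maps onto each $\ssp_{2g_i}(\Q_\ell)$ because $A_i$ has open image. If the rational Tate modules of $A_i$ and $A_j$ are isomorphic as $\g$-modules, they are isomorphic under an open subgroup of $\Gamma_\ell$, and $i=j$ by Proposition \ref{faltings}. By Corollary \ref{lie}, $[\g,\g]$ is the Lie algebra of $S_\ell$. It is contained in the Lie algebra of $\Delta_\ell$, since $\Gamma_\ell/\Delta_\ell$ is abelian.

\medskip

\noindent\emph{Step 2: $\Delta$ maps onto $\prod_{\ell>\ell_0}S_\ell$ for some $\ell_0$.}
For a place $v$ of good reduction for $A$, let $a_i(v)\in\Z$ be the trace of a Frobenius element at $v$ under $\rho_{\ell,i}$. It is the same for all $\ell$ with $v\nmid\ell$.

For each pair $i\neq j$ there is a place $v_{ij}$ with $a_i(v_{ij})^2\neq a_j(v_{ij})^2$. Otherwise, by Chebotarev's theorem, the function $(\tr\rho_{2,i}-\tr\rho_{2,j})(\tr\rho_{2,i}+\tr\rho_{2,j})$ would vanish on $\Gal(\Kb/K)$. Its second factor is non-zero near the identity, so the first would vanish on an open subgroup, contrary to Proposition \ref{faltings}.

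Using point 1 of Theorem \ref{SPH}, choose $\ell_0\geq3$ such that for $\ell>\ell_0$ all the $\rho_{\ell,i}$ are onto and
\begin{equation}\label{traces}
v_{ij}\nmid\ell,\qquad a_i(v_{ij})\not\equiv\pm a_j(v_{ij})\bmod\ell\qquad(i\neq j).
\end{equation}
For $\ell>\ell_0$ the maps $\Delta\to\PSp_{2g_i}(\F_\ell)$ are onto, because $\Sp_{2g_i}(\F_\ell)$ is perfect. By Corollary \ref{lift}, we need only check that their kernels are distinct.

Suppose that two distinct pairs $(i,\ell)$ and $(j,\ell')$ give the same kernel, and hence an isomorphism between the two simple quotients. By (S1) we have $\ell=\ell'$, so $i\neq j$; moreover $g_i=g_j$, and there is an $h\in\GSp_{2g_i}(\F_\ell)$ with
\[
\bar y_j=\pm h\bar y_ih^{-1}\qquad\text{for all }y\in\Delta,
\]
where the bar denotes reduction modulo $\ell$. Let $x\in\Gamma$. Applying this relation to $y$ and to $xyx^{-1}$ shows that $z=\bar x_j^{-1}h\bar x_ih^{-1}$ commutes up to sign with every $\bar y_j$. Also $\lambda(z)=1$. So $z$ defines a central element of $\PSp_{2g_j}(\F_\ell)$, that is, $z=\pm1$. Thus $\tr\bar x_i=\pm\tr\bar x_j$. Taking for $x$ the image of a Frobenius element at $v_{ij}$ contradicts (\ref{traces}).

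\medskip

\noindent\emph{Step 3: joining the small and large primes} (compare \cite[Chapter IV, \S3]{Se68}).
Write $S=S'\times S''$, with $S'=\prod_{\ell\leq\ell_0}S_\ell$ and $S''=\prod_{\ell>\ell_0}S_\ell$, and let $\pr',\pr''$ be the projections. Let $\Delta^*$ be the open subgroup of $\Delta$ formed by the elements congruent to $1$ modulo every prime $\ell\leq\ell_0$. Then $\pr'(\Delta^*)$ is a closed subgroup of a product of pro-$\ell$ groups, one for each $\ell\leq\ell_0$. It is therefore the product of its projections, and is open in $S'$ by Step 1.

By Step 2, $\pr''(\Delta^*)$ is open in $S''$. So it contains a product $\prod_{\ell>\ell_0}U_\ell$, where $U_\ell=S_\ell$ for almost all $\ell$ and $U_\ell$ is an open pro-$\ell$ subgroup of $S_\ell$ for the others. Each $U_\ell$ is generated by its closed pro-$\ell$ subgroups; for $S_\ell$ this follows from (S1), the kernel of reduction being pro-$\ell$. Such a subgroup $P$ is the image under $\pr''$ of a Sylow pro-$\ell$ subgroup of its preimage in $\Delta^*$. That Sylow subgroup is killed by $\pr'$, since $\ell>\ell_0$, and so $\{1\}\times P\subset\Delta^*$. Hence the closed group $\Delta^*\cap S''$ contains $\prod_{\ell>\ell_0}U_\ell$, and
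\[
(S:\Delta^*)=\big(S':\pr'(\Delta^*)\big)\,\big(S'':\Delta^*\cap S''\big)
\]
is finite. \qed

\section{Torsion for a product of varieties of type $\GSp$}\label{torsion}

We prove Theorem \ref{main}. We use the classical estimate $N/\varphi(N)\ll\log\log(3N)$, and the fact that its reverse holds when $N$ is the product of the first $k$ primes \cite[Theorem 328 and \S22.9]{HW}.

\subsection{The upper bound}

Let $m$ be the index in $G$ of the image of $\rho$, which is finite by Theorem \ref{image}. Let $L/K$ have degree $D$, and let $N$ be the exponent of the finite group $H=A(L)_{\tors}\subset W$. The group $\rho(\Gal(\Kb/L))$ fixes $H$ pointwise and has index at most $mD$ in $G$, so $\delta(H)\leq mD$. Since $G$ contains the homotheties $\Zh^\times$, the orbit of a point of order $N$ has at least $\varphi(N)$ elements. Hence $\varphi(N)\leq\delta(H)\leq mD$, and in particular $N\ll D^2$. Proposition \ref{count} now gives
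\[
|A(L)_{\tors}|\leq\Big(cmD\,\frac{N}{\varphi(N)}\Big)^\alpha\ll\big(D\log\log(3D)\big)^\alpha .
\]

\subsection{The lower bound}

As in \cite{HR10,Br}, we test on full torsion subgroups. Choose $I$ attaining the maximum in (\ref{alpha}), and put $e=1+\sum_{i\in I}d_i$. Let $N$ be the product of the first $k$ primes, and let $L$ be generated over $K$ by the $A_i[N]$ for $i\in I$. Since $\rho$ takes values in $G$, the degree $D$ of $L/K$ is at most $\varphi(N)N^{e-1}$, by (\ref{order}). In particular $D\leq N^e$, and
\[
|A(L)_{\tors}|\geq\prod_{i\in I}N^{2n_ig_i}=N^{e\alpha}\geq\Big(D\,\frac{N}{\varphi(N)}\Big)^\alpha\gg\big(D\log\log(3D)\big)^\alpha .
\]
The field $L$ contains the $N$-th roots of unity, so $D$ tends to infinity with $k$.

The two bounds give $\gamma(A)=\alpha$. By point 1 of Theorem \ref{image}, $\alpha$ is the right-hand side of (\ref{conj}). \qed

\end{document}
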